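# Weak Ketonen orders, Ultrafilter Determinacy, and the Ultrapower Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg proved that the Ultrapower Axiom (UA) is equivalent to the linearity of the Ketonen order, and asked whether linearity of the Lipschitz order suffices. We show, relative to large cardinals, that it does not. We also show that Goldberg's theorem remains true when countable completeness is dropped from the witnesses to the Ketonen order, unless there is an ultrapower embedding of what we call limit type. This exception is optimal in consistency strength.

## 1. Introduction

We work in ZFC. An *ultrapower embedding* is the embedding $j_U:V\to M_U$ given by a countably complete ultrafilter $U$. Equivalently, it is an elementary $j:V\to M$, with $M$ transitive, that has a *seed*: a point $z$ with $M=\{j(f)(z):f\in V\}$. An ultrapower embedding of $M$ is *internal* if its ultrafilter lies in $M$. UA states that any two ultrapower embeddings $j_e:V\to M_e$ ($e<2$) have a *comparison*: internal ultrapower embeddings $k_e:M_e\to N$ with $k_0j_0=k_1j_1$.

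Let $U,W$ be countably complete ultrafilters on an ordinal $\delta$, and put $a_W=[\mathrm{id}]_W$. A *witness* for $(U,W)$ is a family $Z\in M_W$ of subsets of $a_W$ such that
$$X\in U\iff j_W(X)\cap a_W\in Z\qquad\text{for all }X\subseteq\delta .$$
We consider four relations, according to what $Z$ is required to be in $M_W$.

| Relation | Some witness is |
|---|---|
| $U<_kW$ (Ketonen order) | a countably complete ultrafilter |
| $U<_\sigma W$ | a countably complete filter |
| $U<_uW$ | an ultrafilter |
| $U<_LW$ (Lipschitz order) | arbitrary |

An ultrafilter extending a filter witness is again a witness, so each relation is contained in the next. We call a relation *linear* if, for every $\delta$, it compares any two distinct countably complete ultrafilters on $\delta$. Enlarging $\delta$ does not affect witnesses, so this agrees with the convention in [1].

**Previous results.** Goldberg [1, 2, 3] proved that $<_L$ is a strict partial order and that UA holds if and only if $<_k$ is linear. He called the linearity of $<_L$ *Ultrafilter Determinacy* and asked whether it implies UA [1, §§1, 6]. Kaplan [4] proved that $<_L$ and $<_k$ can differ, even under the Weak Ultrapower Axiom. Fernandes and Duzi [5] proved that $<_L$ is wellfounded. These results leave Goldberg's question open.

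**New results.** Let $j:V\to M$ be elementary with critical point $\kappa$. Write $j|a$ for the function $X\mapsto j(X)\cap a$ on $P(\kappa)$. Say that $j$ has *limit type* if ${}^\kappa M\subseteq M$ and, for all $a<j(\kappa)$,
$$j|a\in M\ \Longrightarrow\ j|(a+1)\in M .$$
Taking $a=\kappa$ shows that the derived normal measure then lies in $M$, so $\kappa$ is $\mu$-measurable. Let LT state that some extender embedding has limit type. LT is weaker in consistency strength than a cardinal $\kappa$ that is $(\kappa+2)$-strong (Lemma 3.1).

**Theorem 1.** *Suppose no ultrapower embedding has limit type. Then UA holds if and only if $<_u$ is linear.*

**Theorem 2.** *If ZFC + LT is consistent, then so is ZFC + "$<_\sigma$ is linear" + ¬UA. In particular, Ultrafilter Determinacy does not imply UA.*

**Corollary 3.** *The following are equiconsistent over ZFC: LT; "$<_\sigma$ is linear and UA fails"; "$<_u$ is linear and UA fails".*

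For Ultrafilter Determinacy + ¬UA we obtain only the upper bound LT. We do not know whether Theorem 1 holds for $<_L$.

**The construction.** Our ground model has a last extender $E$ on $\kappa$, which is not equivalent to an ultrafilter. Let $\mu_0,\mu_1$ be the first two measures on $\kappa$. We force so that the two iterations "$E$, then the image of $\mu_e$" lift and become ultrapower embeddings, while their ground model comparison does not lift. Both lifts use the same generic club. This lets us turn every ground model comparison into a filter witness.

The control of lifts by nonstationary supports and core model theory follows Friedman–Magidor [6] and Ben-Neria–Kaplan [7]. Killing and resurrecting measures goes back to Kunen [12]. The idea of obtaining Lipschitz witnesses by re-evaluating forcing names is Kaplan's [4]. The termination argument in §2 adapts Goldberg's analysis of the Rudin–Frolík order [3].

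## 2. Proof of Theorem 1

Under UA, $<_k$ is linear, and hence so is $<_u$. For the converse, assume throughout this section that $<_u$ is linear and that no ultrapower embedding has limit type.

**Lemma 2.1.** *Let $j:V\to M$ be an ultrapower embedding, let $a<j(\delta)$, and let $D=\{X\subseteq\delta:a\in j(X)\}$. Suppose no $Z\in M$ satisfies $X\in D\iff j(X)\cap a\in Z$ for all $X\subseteq \delta$. Then the factor map $k:M_D\to M$ is an internal ultrapower embedding.*

*Proof.* Fix a seed $z<j(\lambda)$, and order $\delta\times(\lambda+1)$ lexicographically. Derive ultrafilters $W$ and $D'$ on this set from $j$, using $(a,z)$ and $(a,j(\lambda))$ respectively. They are distinct, $M_W=M$, and $M_{D'}=M_D$.

A witness to $D'<_uW$, applied to the sets $X\times\{\lambda\}$, would contradict the hypothesis. So $W<_uD'$. Let $Z\in M_D$ be an ultrafilter witness. Its underlying set is
$$\bigl(a_D\times(j_D(\lambda)+1)\bigr)\ \cup\ \bigl(\{a_D\}\times j_D(\lambda)\bigr).$$
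If $Z$ contained the first piece, its projection to $a_D$ would witness $D<_LD$. So $Z$ contains the second piece.

Every $B\subseteq j_D(\lambda)$ in $M_D$ is the section at $a_D$ of $j_D(Y)$ for some $Y\subseteq\delta\times\lambda$. Then
$$z\in k(B)\iff Y\in W\iff \{a_D\}\times B\in Z .$$
So the ultrafilter derived from $k$ using $z$ belongs to $M_D$. Since $z$ is a seed, $k$ is its ultrapower embedding. ∎

Call $D$ *sound* if it is a nonprincipal $\kappa$-complete ultrafilter on some uncountable $\kappa$ and $j_D|a_D\in M_D$.

**Lemma 2.2.** *Every ultrapower embedding is a finite composition of internal ultrapowers by sound ultrafilters.*

*Proof.* Let $j:V\to M$ have critical point $\kappa$. Choose $a<j(\kappa)$ with $j|a\in M$ and $j|(a+1)\notin M$. The ultrafilter $D$ on $\kappa$ derived using $a$ is not in $M$. As $j|a\in M$, Lemma 2.1 applies, and the factor map $k:M_D\to M$ is internal. Since $j_D(X)\cap a_D=k^{-1}[j(X)\cap a]$ and $M\subseteq M_D$, the ultrafilter $D$ is sound.

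Repeat this in $M_D$, and so on. Suppose the process never reaches the identity. We obtain nontrivial internal ultrapower embeddings $e_n:M_n\to M_{n+1}$ and $k_n:M_n\to M$, with $k_0=j$ and $k_n=k_{n+1}e_n$. Fix a seed $z<j(\lambda)$. Let $W_n\in M_n$ be the ultrafilter on the image of $\lambda$ derived from $k_n$ using $z$.

Compare $e_n(W_n)$ with $W_{n+1}$ in $M_{n+1}$. A witness to $e_n(W_n)<_LW_{n+1}$ would also witness $W_n<_LW_n$ in $M_n$. If $e_n(W_n)=W_{n+1}$, then for all $f\in M_n$,
$$e_n(k_n(f)(z))=k_{n+1}(e_n(f))(z)=k_n(f)(z),$$
so $e_n$ fixes every ordinal. Both cases are impossible, so $W_{n+1}<_Le_n(W_n)$.

By [5], $W_n$ has a Lipschitz rank $\rho_n$ in $M_n$, and $\rho_{n+1}<e_n(\rho_n)$. This contradicts the wellfoundedness of direct limits of internal iterations of countably complete ultrafilters. ∎

Now let $D\ne D'$ be sound ultrafilters on $\kappa\le\kappa'$. If $\kappa<\kappa'$, then $D\in M_{D'}$. If $\kappa=\kappa'$, we may assume $D<_LD'$, and the soundness of $D'$ again gives $D\in M_{D'}$.

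As $M_{D'}$ is closed under $\kappa$-sequences, $j_D\restriction M_{D'}$ is its internal ultrapower by $D$. Soundness of $D$ depends only on $D$ and $V_{\kappa+1}$, so $D$ is sound in $M_{D'}$. Moreover,
$$j_D(j_{D'})\circ j_D=(j_D\restriction M_{D'})\circ j_{D'} .$$
Thus any two sound ultrapowers have a comparison consisting of sound ultrapowers or identities. This holds in every finite iterate of $V$. So we can compare two finite compositions of sound ultrapowers by filling in a rectangle of such squares. By Lemma 2.2, UA holds. ∎

## 3. The ground model

**Hulls.** Let $j:V\to M$ have critical point $\alpha$, and let $\alpha\le\zeta<(\alpha^{++})^M$. The hull $\mathcal H_\zeta=\{j(f)(\zeta):f\in V\}\prec M$ contains $\alpha$, the largest limit cardinal of $M$ that is at most $\zeta$. Hence it is closed under $\alpha$-sequences, and it contains every subset of $\alpha$ and every ordinal $\le\alpha^+$. It follows that
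$$h(\zeta)=\mathcal H_\zeta\cap(\alpha^{++})^M$$
is an ordinal greater than $\zeta$. In particular, the hulls increase with $\zeta$, and
$$a_D=\zeta\quad\text{for the ultrafilter $D$ derived from $j$ using $\zeta$.}\tag{3.1}$$

**Lemma 3.1.** *If GCH holds and $\alpha$ is $(\alpha+2)$-strong, then $V_\alpha\models\mathrm{LT}$.*

*Proof.* Take $j:V\to M$ with critical point $\alpha$ and $V_{\alpha+2}\subseteq M$. Each $j|a$ with $a<\alpha^{++}$ lies in $H(\alpha^{++})^M$, and hence in some $\mathcal H_\zeta$. Also $h(\zeta)<\alpha^{++}$, by counting. Choose $\nu<\alpha^{++}$ of cofinality $\alpha^+$, closed under $h$, such that $\bigcup_{\zeta<\nu}\mathcal H_\zeta$ contains $j|a$ for all $a<\nu$.

Collapsing this union gives the ultrapower $j':V\to M'$ by the extender $j|\nu$. The model $M'$ is closed under $\alpha$-sequences. Since no extender belongs to its own ultrapower, $j'|a\in M'$ exactly when $a<\nu$. So $j'$ has limit type. The extender belongs to $M$ and has the same property there, so $V_\alpha\models\mathrm{LT}$ by elementarity. ∎

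Assume LT. Passing to a transitive model of least height if necessary, we may also assume:

$(*)$ There is no transitive set model of ZFC + LT.

By Shoenfield absoluteness, $(*)$ persists to inner models and forcing extensions. A model with an $(\alpha+2)$-strong cardinal $\alpha$ has an inner model with such a cardinal and GCH [11]. So by Lemma 3.1, no transitive model of ZFC has such a cardinal.

Thus the core model $K$ exists and is generically absolute, and $K$ and its rank initial segments at inaccessibles satisfy $V=K$ [9]. Call the total extenders on its sequence *basic*. For basic $F$ with critical point $\alpha$, let $j_F:K\to K_F$ be the ultrapower and put $\nu_F=(\alpha^{++})^{K_F}$. We use the following standard facts about $K$ at this level.

- **(B1)** In $K$, GCH holds and $\nu_F<\alpha^{++}$. Every element of $K_F$ has the form $j_F(f)(\zeta)$ with $\alpha\le\zeta<\nu_F$.
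- **(B2)** The basic extenders with critical point $\alpha$ are wellordered by their indices; denote this order by $\lhd$. The basic extenders of $K_F$ with critical point $\alpha$ are exactly the predecessors of $F$. Hence $F'\lhd F$ implies $\nu_{F'}<\nu_F$.
- **(B3)** If $j:V\to M$ is elementary and ${}^\omega M\subseteq M$, then $j\restriction K$ is the map of a linear iteration by basic extenders with strictly increasing critical points.

We recall why these hold, using the indexing of [10]. By $(*)$ and the initial segment condition, every extender on the sequence of an iterate, total or not, has its generators below the double successor of its critical point, computed in the ultrapower of its own level. For total $F$ we have $\nu_F<\alpha^{++}$, since otherwise $\alpha$ would be $(\alpha+2)$-strong. So the index of $F$ lies in $[\nu_F,\alpha^{++})$. This bound, applied in $K_F$, and coherence give (B2). The same bounds exclude overlaps, so a normal tree whose main branch does not drop is linear. Thus (B3) follows from Schindler's theorem [8] that $j\restriction K$ is the main branch map of an iteration tree on $K$.

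Call $F$ *simple* if $j_F$ has a seed, that is, if $h(\zeta)=\nu_F$ for some $\zeta$. A simple extender has an ultrapower closed under $\alpha$-sequences. A nonsimple one has this closure exactly when $\mathrm{cf}(\nu_F)>\alpha$.

By (B3) in $K$, any $\omega$-closed union of hulls $\mathcal H_\zeta$ of $K_F$ collapses to $K_{F'}$ for some basic $F'$. Indeed, the collapse is generated by ordinals below its $\alpha^{++}$, so its iteration has no second critical point. Applying this to single hulls shows that a nonsimple extender has infinitely many $\lhd$-predecessors.

**Lemma 3.2.** *In $K$ there is a nonsimple basic extender $E$ whose ultrapower is closed under $\mathrm{crit}(E)$-sequences.*

*Proof.* Let $j:V\to M$ have limit type and critical point $\kappa$. Let $F$ be the first extender in the iteration giving $j\restriction K$, so that $\nu_F=(\kappa^{++})^{j(K)}$. Using the function $h$ of $j_F$, put $\zeta_0=\kappa$ and $\zeta_{\eta+1}=h(\zeta_\eta)$. Take suprema at limits, and stop on reaching $\nu_F$. If $\zeta_\eta<\nu_F$ for all $\eta<(\kappa^+)^K$, the union of the corresponding hulls gives $E$.

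Suppose instead that $\zeta_\theta=\nu_F$ with $\theta<(\kappa^+)^K$. We show by induction that $j|\zeta_\eta\in M$ for all $\eta\le\theta$. This is clear for $\eta=0$, and limit steps use ${}^\kappa M\subseteq M$. If $j|\zeta_\eta\in M$, then by limit type the ultrafilter $D$ derived from $j$ using $\zeta_\eta$ is in $M$. The factor map $M_D\to M$ is the identity on $\zeta_{\eta+1}$, so $j|\zeta_{\eta+1}=j_D|\zeta_{\eta+1}\in M$.

If $\theta$ is a successor, let $a=\zeta_{\theta-1}$. Otherwise let $a=\nu_F$; then $a$ has cofinality at most $\kappa$ in $M$, so $a<(\kappa^{++})^M$. In both cases the ultrafilter $D$ derived using $a$ lies in $M$, and its factor map is the identity on $\nu_F$. Hence $(\kappa^{++})^{j_D(K)}=\nu_F$, and $M$ computes the same value.

Applying (B3) in $M$ to $D$ gives a basic extender $F'$ of $j(K)$ on $\kappa$ with $\nu_{F'}=(\kappa^{++})^{j(K)}$. This contradicts (B1). ∎

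Let $\kappa=\mathrm{crit}(E)$. If $E$ has a $\lhd$-successor, replace $K$ by its ultrapower by that successor. Then cut the universe at the next measurable above $\kappa$, if there is one. We have reached the following situation.

> **Ground model.** $K$ satisfies $V=K$ and $(*)$. The cardinal $\kappa$ is its largest measurable, and $E$ is the $\lhd$-largest basic extender on $\kappa$. The extender $E$ is nonsimple, and $K_E$ is closed under $\kappa$-sequences.

Put $\nu=\nu_E$ and $b=j_E(\kappa)$. Both have cofinality $\kappa^+$. The first two basic extenders on $\kappa$ are simple and precede $E$; call them $\mu_0\lhd\mu_1$. From now on we work in $K$ and its generic extensions.

## 4. Finite iterations

An *iteration* $I=\langle F_m:m<n\rangle$ now means a finite iteration of $K$ by basic extenders with increasing critical points $\alpha_m$. Its models are $N_m$ and its maps are $i_{ml}$. Put $N=N_n$ and $i=i_{0n}$. Note that $\alpha_m\le i_{0m}(\kappa)$. Step $m$ is

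- *top* if $\alpha_m=i_{0m}(\kappa)$;
- an *$E$-step* if $F_m=i_{0m}(E)$;
- *low* if $F_m$ has at most one $\lhd$-predecessor in $N_m$.

Each step fixes every inaccessible of its model other than its critical point. So if $m$ is top, then $i_{0,m+1}(\kappa)$ is the next top critical point, or is $i(\kappa)$ if there is none.

Every element of $N_m$ has the form $i_{0m}(f)(z)$, where $\mathrm{dom} f=\kappa^{<\omega}$ and $z$ is a tuple from $\bigcup_{k<m}[\alpha_k,\nu_{F_k})$. In particular, $i_{0m}$ is continuous at ordinals of cofinality $\kappa^+$.

Call $T\subseteq\kappa$ *thin* if it is nonstationary in every inaccessible $\lambda\le\kappa$.

**Lemma 4.1.**

1. *If $m$ is top, then $\{i(f)(\alpha_m):f\in{}^\kappa\kappa\}$ is a cofinal subset of $i_{0,m+1}(\kappa)$.*
2. *An ordinal that lies in $i(C)$ for every club $C\subseteq\kappa$ is a top critical point.*
3. *If $s<i(\kappa)$ has cofinality $\omega$ in $N$, then $s\in i(T)$ for some thin $T$.*

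*Proof.* (1) Any $x<i_{0,m+1}(\kappa)$ is $i_{0,m+1}(g)(z)$ for some $g:\kappa^{<\omega}\to\kappa$ and some tuple $z$ below $\nu_{F_m}$. Let $f(\gamma)=\sup g[(\gamma^{++})^{<\omega}]+1$. Then
$$x<i_{0,m+1}(f)(\alpha_m)\le i(f)(\alpha_m)<i_{0,m+1}(\kappa).$$

(2) If moreover $x>\alpha_m$, then $x$ is not a closure point of $i(f)$. Ordinals below $\kappa$ are excluded by taking $C$ to be a tail.

(3) The ordinals that are not limit cardinals form a thin set, so assume $s$ is a limit cardinal of $N$. Let $m$ be least with $\alpha_m>s$, or let $m=n$ if there is none. Then $\nu_{F_k}<s$ for $k<m$, and $i_{mn}$ fixes $s$. Thus $s=i(f)(z)$ for some $f$ and some $z\in s^{<\omega}$. The set $T=\{\xi<\kappa:\xi\in f[\xi^{<\omega}]\}$ is thin, and $s\in i(T)$. ∎

For an $E$-step $k$, define the elementary embedding
$$\sigma_k=i_{k+1,n}\circ(i_{0k}\restriction K_E):K_E\to N .$$
Then $\sigma_kj_E=i$, and $\sigma_k(\zeta)=i_{0k}(\zeta)$ for $\zeta<\nu$. By Lemma 4.1(1), applied to both $j_E$ and $i$,
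$$\sup\sigma_k[b]=i_{0,k+1}(\kappa).\tag{4.1}$$

**Lemma 4.2.** *Let $\kappa\le\zeta<\nu$, let $k$ be a top step, and let $\alpha_k\le\zeta'<\nu_{F_k}$. If $\zeta\in j_E(Y)\iff\zeta'\in i(Y)$ for all $Y\subseteq\kappa$, then $\zeta'=i_{0k}(\zeta)$.*

*Proof.* Let $D$ be derived from $j_E$ using $\zeta$, and let $D'\in N_k$ be derived from $i_{k,k+1}$ using $\zeta'$. By hypothesis, $i_{0k}[D]\subseteq D'$.

Any $Y'\in i_{0k}(D)$ is in the range of $i_{0k}(g)$ for some $g:\kappa\to D$. Let $\psi(\xi)$ be the largest limit cardinal $\le\xi$, or $0$ if there is none. Then
$$Y=\{\xi<\kappa:\xi\in g(\eta)\text{ for all }\eta<\psi(\xi)\}$$
belongs to $D$, and every $Y\setminus g(\eta)$ is bounded in $\kappa$. So $i_{0k}(Y)\setminus Y'$ is bounded in $\alpha_k$, and $Y'\in D'$. Thus $D'=i_{0k}(D)$. By (3.1), $\zeta'=i_{0k}(\zeta)$. ∎

Call $I$ *closed* if each $N_{m+1}$ is closed under $\alpha_m$-sequences in $N_m$.

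**Lemma 4.3.** *For $e<2$, let $I^e$ be a closed iteration with map $i^e:K\to N^e$. Suppose each has exactly $r$ $E$-steps, and list the associated maps in order as $\sigma^e_1,\dots,\sigma^e_r$. Then there are elementary embeddings $\ell_e:N^e\to N^*$, with $\ell_e$ definable over $N^e$ from parameters, such that*
$$\ell_0i^0=\ell_1i^1,\qquad \ell_0\sigma^0_k=\ell_1\sigma^1_k\quad(1\le k\le r).$$

*Proof.* We induct on the sum of the lengths, for all finite iterates of $K$ simultaneously. The case of two empty iterations is trivial.

If an iteration begins with $F$, its tail is an iteration of $K_F$. The map associated with a later $E$-step is the corresponding map of the tail, composed with $j_F\restriction K_E$. If $F=E$, the map associated with the first step is the iteration map of the tail. So if both iterations begin with the same extender, the induction hypothesis for their tails suffices.

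Otherwise, by symmetry, $I^0$ begins with an extender $F$ with critical point $\alpha$, and one of the following holds: $I^1$ is empty; $I^1$ begins with a larger critical point; or $I^1$ begins with some $F'\rhd F$. In each case $F\ne E$, $F\in N^1$, and $N^1$ is closed under $\alpha$-sequences. So $j_F\restriction N^1$ is the ultrapower by $F$ as computed in $N^1$.

Apply the induction hypothesis in $K_F$ to the tail of $I^0$ and to $j_F(I^1)$, obtaining $\ell_0$ and $\ell_1'$. Put $\ell_1=\ell_1'\circ(j_F\restriction N^1)$. The required equations follow from
$$j_F\circ i^1=j_F(i^1)\circ j_F,\qquad j_F\circ\sigma^1_k=j_F(\sigma^1_k)\circ(j_F\restriction K_E).\qquad∎$$

## 5. The forcing

### Conditions

An inaccessible $\beta<\kappa$ is *active* if at most one basic extender has critical point $\beta$. Let $A$ be the set of active cardinals, and let $S=\{s<\kappa:\mathrm{cf}(s)=\omega\}$. By (B2), step $m$ of an iteration is low exactly when $\alpha_m$ is active in $N_{m+1}$, or equivalently in $N$.

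A *stem for $\beta$* is a nonempty closed bounded subset of $\beta$ containing no inaccessible cardinal. Write $\mathrm{acc}_\omega(u)$ for the set of limit points of $u$ of cofinality $\omega$. A function $p$ *approves $u$ above $\rho$* if
$$s\in\mathrm{dom}\,p\quad\text{and}\quad u\cap s\notin p(s)\qquad\text{for all }s\in\mathrm{acc}_\omega(u)\text{ with }s>\rho .$$
It *approves $u$* if it does so above $0$.

Let $\mathbb P$ consist of the functions $p$ with thin domain contained in $S\cup A$ such that

- $p(s)\subseteq P(s)$ for $s\in S\cap\mathrm{dom}\,p$;
- $p(\beta)$ is a stem for $\beta$, for $\beta\in A\cap\mathrm{dom}\,p$.

Think of $p(s)$ as a list of sets forbidden at $s$. Put $p'\le p$ if $\mathrm{dom}\,p'\supseteq\mathrm{dom}\,p$, the two functions agree on $S\cap\mathrm{dom}\,p$, and, for each $\beta\in A\cap\mathrm{dom}\,p$, the stem $p'(\beta)$ end-extends $p(\beta)$ and is approved by $p'$ above $\max p(\beta)$. A stem at a new coordinate needs no approval.

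Our forcing $\mathbb Q$ consists of the pairs $(p,t)$ such that $p\in\mathbb P$ and, in $K_E$, $t$ is a stem for $b$ with minimum $\kappa+1$ that is approved by $j_E(p)$. Put $(p',t')\le(p,t)$ if $p'\le p$ and $t'$ end-extends $t$.

We identify $p$ with $(p,\{\kappa+1\})$, and write $\langle\beta,u\rangle$ for the condition with domain $\{\beta\}$ and value $u$. We also identify generic filters with the induced ultrafilters on the Boolean completion. "Generated by" refers to filters on that algebra.

We can always *lengthen* stems by adding one arbitrarily large successor ordinal to each. So a generic filter adds a club without inaccessibles in each $\beta\in A$, and the stems $t$ form a club $c\subseteq b$.

The ordinals $j_E(f)(\kappa)$ are cofinal in $b$. Hence for each $\zeta<\nu$, densely many $(p,t)$ satisfy
$$\min\bigl(t\setminus(x+1)\bigr)=x+\zeta+1\quad\text{for some }x=j_E(f)(\kappa),\ f\in{}^\kappa\kappa .\tag{5.1}$$

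For $\gamma<\kappa$, let $\gamma^*$ be the next inaccessible, and let $\mathbb P_\gamma=\{p\in\mathbb P:\mathrm{dom}\,p\subseteq\gamma+1\}$. Then $|\mathbb P_\gamma|<\gamma^*$. For $q=(p,t)$, put $q^{>\gamma}=(p\restriction(\gamma,\kappa),t)$. Call $q$ *$\gamma$-clean* if $\max p(\beta)>\gamma$ for all $\beta\in A\cap\mathrm{dom}\,p$ above $\gamma$. Let $\mathbb Q^\gamma=\{q^{>\gamma}:q\text{ is $\gamma$-clean}\}$.

The $\gamma$-clean conditions are dense and open, and they form a copy of $\mathbb P_\gamma\times\mathbb Q^\gamma$. This is because extensions of stems in the upper factor need approval only above $\gamma$. We write $w\cup q$ for the condition corresponding to $(w,q)$.

### Lower bounds and fusion

**Lemma 5.1.** *Let $X$ be a thin set of inaccessibles. There is a regressive function $\varphi$ on $X$ such that each ordinal lies in only finitely many of the intervals $(\varphi(\beta),\beta)$. For any choice of points $s_\beta\in(\varphi(\beta),\beta)$, the set $\{s_\beta:\beta\in X\}$ is thin.*

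*Proof.* We construct such a function $\varphi_\gamma$ for $X\cap\gamma$ by induction on $\gamma\le\kappa$. A successor step adds at most one interval.

For limit $\gamma$, there is a club $C\subseteq\gamma$ that contains $0$ and is disjoint from $X$. This is clear if $\gamma$ is inaccessible or $X\cap\gamma$ is bounded. Otherwise $\gamma$ is singular, and so has a club containing no inaccessibles. If $\beta\in X$ lies between consecutive points $\eta<\eta'$ of $C$, put $\varphi_\gamma(\beta)=\max(\eta,\varphi_{\eta'}(\beta))$.

Suppose the points $s_\beta$ were stationary in some inaccessible. By Fodor's lemma, infinitely many $\beta$ would share one value $\varphi(\beta)=\eta$. Then $\eta+1$ would lie in infinitely many of the intervals. ∎

When building a decreasing sequence $(p_\xi,t_\xi)$, choose for each $\eta$ a function $\varphi_\eta$ as in Lemma 5.1 for $A\cap\mathrm{dom}\,p_\eta$. Also choose clubs $C_{\eta,\beta}\subseteq\beta$ disjoint from $\mathrm{dom}\,p_\eta$, for $\beta\in A\cup\{\kappa\}$. Call the sequence *careful* if, for all $\eta\le\xi$:

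- for $\beta\in A\cap\mathrm{dom}\,p_\xi$, $\max p_{\xi+1}(\beta)$ exceeds both $\varphi_\xi(\beta)$ and the next point of $C_{\eta,\beta}$ above $\max p_\xi(\beta)$;
- $\max t_{\xi+1}$ exceeds the next point of $j_E(C_{\eta,\kappa})$ above $\max t_\xi$.

In $\mathbb Q^\gamma$, this can be arranged by lengthening at every stage $\xi<\gamma^*$.

**Lemma 5.2.** *A careful sequence $\langle(p_\xi,t_\xi):\xi<\theta\rangle$ in $\mathbb Q^\gamma$ of limit length $\theta<\gamma^*$ has a lower bound $(p,t)\in\mathbb Q^\gamma$ with no new coordinates in $A$.*

*Moreover, put $X=\bigcup_\xi\mathrm{dom}\,p_\xi$, $u_\beta=\bigcup_\xi p_\xi(\beta)$ for $\beta\in A\cap X$, and $u=\bigcup_\xi t_\xi$. Suppose that*

- *$\mathrm{cf}(\theta)=\omega$;*
- *$T\subseteq S\cap(\gamma,\kappa)$ is thin and disjoint from $X$;*
- *$Y\subseteq V_\kappa$ contains no $u_\beta$, and $u\notin j_E(Y)$.*

*Then we can require $p(s)=Y\cap P(s)$ for all $s\in T$.*

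*Proof.* Let $s_\beta=\sup u_\beta<\beta$ and $s_b=\sup u<b$. By closure, $u\in K_E$. No $s_\beta$ is inaccessible, since $s_\beta>\gamma$ and $\mathrm{cf}(s_\beta)<\gamma^*$. Likewise $s_b$ is singular in $K_E$. So $p(\beta)=u_\beta\cup\{s_\beta\}$ and $t=u\cup\{s_b\}$ are stems. On $S\cap X$, keep the existing values.

A union of fewer than $\gamma^*$ thin subsets of $(\gamma,\kappa)$ is thin. So $X$ is thin, and by Lemma 5.1 so is $\{s_\beta:\beta\in A\cap X\}$. The earlier conditions supply all required approvals, except possibly at the points $s_\beta$ and $s_b$. If $\mathrm{cf}(\theta)>\omega$, none is needed there.

Suppose $\mathrm{cf}(\theta)=\omega$; for the first assertion take $Y=T=\varnothing$. Carefulness gives $s_\beta\in C_{\eta,\beta}$ and $s_b\in j_E(C_{\eta,\kappa})$ for all $\eta<\theta$. Hence $s_\beta\notin X$ and $s_b\notin j_E(X)$. By Lemma 4.1(3), we can enlarge $T$ to a thin $T'\subseteq (S\cap(\gamma,\kappa))\setminus X$ that contains every $s_\beta$ and satisfies $s_b\in j_E(T')$. Put $p(s)=Y\cap P(s)$ for $s\in T'$. The hypotheses on $Y$ give the remaining approvals. ∎

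Consequently, in $\mathbb Q^\gamma$ the intersection of fewer than $\gamma^*$ dense open sets is dense. Taking $\gamma=0$, we see that $\mathbb Q$ adds no $\omega$-sequences of ordinals, and that its generic filter is countably directed.

Say that $q\in\mathbb Q^\gamma$ *reduces* a dense open set $D\subseteq\mathbb Q$ if $\{w\in\mathbb P_\gamma:w\cup q\in D\}$ is dense in $\mathbb P_\gamma$. For each $w$, the set $\{q:\exists w'\le w\ (w'\cup q\in D)\}$ is dense open in $\mathbb Q^\gamma$. Since $|\mathbb P_\gamma|<\gamma^*$, the conditions reducing $D$ form a dense open set.

**Lemma 5.3.** *Let $\alpha\le\kappa$ be inaccessible and not active. For $\gamma<\alpha$, let $\mathcal D_\gamma$ be a family of fewer than $\gamma^*$ dense open subsets of $\mathbb Q$. Then for densely many $q$ there is a club of $\gamma<\alpha$ such that $q$ is $\gamma$-clean and $q^{>\gamma}$ reduces every member of $\mathcal D_\gamma$.*

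*Proof.* If a club $C\subseteq\alpha$ is disjoint from $\mathrm{dom}\,p$, we can *prepare* $(p,t)$ for $C$ by lengthening each $p(\beta)$ with $\beta>\min C$ past $\sup(C\cap\beta)$. This supremum is below $\beta$, since $\beta\notin C\cup\{\alpha\}$. The result is $\gamma$-clean for every $\gamma\in C\cup\{\alpha\}$ below $\kappa$.

We build decreasing conditions $q_\xi=(p_\xi,t_\xi)$ and a continuous increasing sequence $\gamma_\xi$, for $\xi\le\alpha$. For $\xi<\alpha$ we maintain that $q_\xi$ is $\gamma_\xi$-clean, that $\gamma_\xi\notin\mathrm{dom}\,p_\xi$, and that all later conditions agree with $p_\xi$ on $\gamma_\xi+1$. Start with the given condition, prepared for a club $C_0$, and let $\gamma_0=\min C_0$.

At a successor step, work in the factor $\mathbb Q^{\gamma_\xi}$. Lengthen the stems as carefulness requires, and then extend to reduce all members of $\mathcal D_{\gamma_\xi}$. Prepare the result for a club $C_{\xi+1}$ that lies above $\gamma_\xi$ and inside all the earlier clubs $C_\eta$. This gives $q_{\xi+1}$. Put $\gamma_{\xi+1}=\min C_{\xi+1}$.

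At a limit $\xi$, let $\gamma=\gamma_\xi$. Each coordinate below $\gamma$ has stabilized. The resulting function has thin domain, because its proper initial segments come from earlier conditions and its domain misses the club $\{\gamma_\eta:\eta<\xi\}$.

Suppose $\gamma<\kappa$. Either $\gamma=\alpha$ or $\gamma$ lies in all the earlier clubs. So all earlier conditions omit $\gamma$ and are $\gamma$-clean; this includes those built at limit stages, which have no new stems. Their parts above $\gamma$ form a careful sequence of length $\xi\le\gamma$. Join the lower bound from Lemma 5.2 to the stabilized lower part.

If $\gamma=\xi=\kappa$, use the stabilized function together with the closure of $\bigcup_\eta t_\eta$. This closure lies in $K_E$. Its maximum is a singular ordinal of cofinality $\kappa$ and needs no approval.

The condition $q_\alpha$ and the club $\{\gamma_\xi:\xi<\alpha\}$ are as required. ∎

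### Lifting embeddings

Fix a $K$-generic filter $G\subseteq\mathbb Q$, and from now on put $V=K[G]$. If $\alpha\le\kappa$ is inaccessible and not active, the restrictions $p\restriction\alpha$ for $(p,t)\in G$ generate a generic filter $G\restriction\alpha$ on the conditions with domain contained in $\alpha$. For $\alpha<\kappa$ this follows from the product decomposition. For $\alpha=\kappa$ it holds because $\mathbb Q$ projects to $\mathbb P$.

**Lemma 5.4.** *Let $F$ be a basic extender whose critical point $\alpha$ is not active. Let $g\supseteq G\restriction\alpha$ be $K_F$-generic for $j_F(\mathbb P)_\alpha$. Then $j_F[G]\cup g$ generates a $K_F$-generic filter on $j_F(\mathbb Q)$. If $\alpha$ is not active in $K_F$, then $j_F[G]$ alone meets every dense open subset of $j_F(\mathbb Q)$ in $K_F$.*

*Proof.* For $q=(p,t)$, thinness gives $j_F(p)\restriction(\alpha+1)=p\restriction\alpha$. Consider the conditions $w\cup j_F(q)^{>\alpha}$, where $w\in g$, $q\in G$, and $j_F(q)$ is $\alpha$-clean. By Lemma 5.3, the last requirement holds for densely many $q$. So these conditions form a directed set, which generates the same filter as $j_F[G]\cup g$.

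Let $D=j_F(f)(\zeta)$ be dense open, with $\zeta<\nu_F$. Let $\mathcal D_\gamma$ consist of the dense open sets in $f[\gamma^{++}]$, and take $q\in G$ as in Lemma 5.3. By elementarity, $j_F(q)$ is $\alpha$-clean and $j_F(q)^{>\alpha}$ reduces $D$. So $w\cup j_F(q)^{>\alpha}\in D$ for some $w\in g$.

If $\alpha$ is not active in $K_F$, take $g=G\restriction\alpha$. Then each condition in our directed set lies above a member of $j_F[G]$. ∎

**Lemma 5.5.** *For $e<2$, the map of the iteration $\langle E,j_E(\mu_e)\rangle$ lifts to an ultrapower embedding $J_e$ of $V$, with a seed below $J_e(\kappa)$.*

*Proof.* By Lemma 5.4, $j_E[G]$ generates a $K_E$-generic filter $G_E$. That lemma also shows that for every dense open $D'\subseteq j_E(\mathbb P)$ in $K_E$, densely many $p\in\mathbb P$ have $j_E(p)\in D'$.

The ordinal $b$ is active in the last model of the iteration. The poset $\mathbb P_b$ of that model, which we call $\mathbb R$, consists of the conditions of $j_E(\mathbb P)$ with an optional stem at $b$. The map
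$$(p,t)\longmapsto j_E(p)\cup\{(b,t)\}$$
from $\mathbb Q$ to $\mathbb R$ preserves order. We claim that the image of $G$ generates a $K_E$-generic filter $g$.

Let $D\in K_E$ be dense open in $\mathbb R$, and let $(p,t)\in\mathbb Q$. Let $D'$ be the set of $p'\in j_E(\mathbb P)$ for which some end-extension $u$ of $t$ is approved by $p'$ above $\max t$ and satisfies $p'\cup\{(b,u)\}\in D$. This set is dense open. Choose $p_1\le p$ with $j_E(p_1)\in D'$, as witnessed by $u$. Then $(p_1,u)$ is a condition below $(p,t)$ that maps into $D$. This proves the claim.

Now apply Lemma 5.4 in $K_E$ to $j_E(\mu_e)$, $G_E$ and $g$. We obtain a lift $J_e$ definable in $V$. The club that $J_e(G)$ adds at coordinate $b$ is $c$.

Let $z<J_e(\kappa)$ be a seed for the simple extender $j_E(\mu_e)$. Every element of the target of $J_e$ has the form $J_e(f)(\zeta,z)$ with $\zeta<\nu$. The hull of $J_e[V]\cup\{\kappa,b,z\}$ contains $c$ and all the ordinals $j_E(f)(\kappa)=J_e(f)(\kappa)$ for $f\in{}^\kappa\kappa\cap K$. By (5.1), it contains every $\zeta<\nu$. So an ordinal coding $(\kappa,b,z)$ is a seed. ∎

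## 6. Uniqueness of the generic club

To lift a low step, one needs a club in its critical point that eventually avoids the forbidden sets. The next lemma shows that the only candidates are images of $c$.

**Lemma 6.1.** *Let $i:K\to N$ come from an iteration, with $N$ closed under $\omega$-sequences. Let $\alpha<i(\kappa)$ be inaccessible in $N$, and let $d\in V$ be a club in $\alpha$. Assume:*

1. *$d\cap\xi\in N$ for all $\xi<\alpha$.*
2. *For some $\rho<\alpha$, we have $d\cap s\notin i(p)(s)$ whenever $(p,t)\in G$ and $s\in\mathrm{acc}_\omega(d)\cap\mathrm{dom}\,i(p)$ is above $\rho$.*
3. *There is no $\beta\in i(A)$ with $d=\bigcup\{i(p)(\beta):(p,t)\in G,\ \beta\in\mathrm{dom}\,i(p)\}$.*

*Then $d=\bigcup\{\sigma_k(t):(p,t)\in G\}$ for some $E$-step $k$.*

*Proof.* Suppose $q_0\in\mathbb Q^0$ forces that $\dot d$ is a counterexample, with a fixed $\rho$. In $K$, take a countable $\mathcal X\prec H(\Theta)$, for large $\Theta$, containing $q_0$, $\dot d$, $\alpha$, $\rho$, $\mathbb Q$, the iteration, and sufficiently large set restrictions of all the embeddings involved.

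Choose a careful sequence $q_n=(p_n,t_n)$, $n<\omega$, of conditions in $\mathcal X$ that meets every dense open set in $\mathcal X$. Make the auxiliary choices at each step in $\mathcal X$. Define $u$ and $u_\beta$ as in Lemma 5.2, and let $s=\sup(\mathcal X\cap\alpha)$. Since $N$ is $\omega$-closed, $s<\alpha$ and $\mathrm{cf}^N(s)=\omega$.

For each $\xi\in\mathcal X\cap\alpha$, some $q_n$ decides $\dot d\cap\xi$. The union $d^*$ of these values belongs to $N$ and is cofinal in $s$. Every lower bound of the sequence forces $\dot d\cap s=d^*$.

We also have
$$d^*\ne\bigcup_n\sigma_k(t_n)\ \text{ for each $E$-step }k,\qquad d^*\ne\bigcup_n i(p_n)(\beta)\ \text{ for each }\beta\in\mathcal X\cap i(A).\tag{6.1}$$
Indeed, $q_0$ forces the corresponding inequalities between $\dot d$ and the unions over the generic filter. For each of them, some $q_n$ forces a particular ordinal of $\mathcal X$ into one side and out of the other. By genericity over $\mathcal X$, that ordinal witnesses the inequality in (6.1).

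**Claim.** For all $Y\subseteq V_\kappa$ in $K$, we have $u\in j_E(Y)\iff d^*\in i(Y)$.

Let $L$ be the set of all the $u_\beta$. We first show that $d^*\notin i(L)$. Otherwise $d^*=\bigcup_n i(p_n)(\beta)$ for some $m$ and some $\beta\in i(A)\cap\mathrm{dom}\,i(p_m)$. By carefulness, $i(\varphi_m)(\beta)<s<\beta$. So the interval $(i(\varphi_m)(\beta),\beta)$ contains some $\xi\in\mathcal X$. Only finitely many of the intervals given by $i(\varphi_m)$ contain $\xi$, so $\beta\in\mathcal X$. This contradicts (6.1).

If the claim fails, we may complement $Y$ if necessary and then remove $L$, so that
$$d^*\in i(Y),\qquad u\notin j_E(Y),\qquad Y\cap L=\varnothing .$$
For each $n$, $\mathcal X$ contains a club of $\alpha$ disjoint from $\mathrm{dom}\,i(p_n)$, so $s\notin\mathrm{dom}\,i(p_n)$. By Lemma 4.1(3), there is therefore a thin $T\subseteq S$, disjoint from every $\mathrm{dom}\,p_n$, with $s\in i(T)$. Lemma 5.2 gives a lower bound $(p,t)$ with $d^*\in i(p)(s)$. This condition forces (2) to fail, which proves the claim.

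By the claim, $\sigma(j_E(f)(u))=i(f)(d^*)$ defines an elementary embedding $\sigma$ from the hull
$$\mathcal H=\{j_E(f)(u):f\in K\}\prec K_E$$
into $N$. It satisfies $\sigma j_E=i$ and $\sigma(u)=d^*$.

Choose $f$ with $\sup u<j_E(f)(\kappa)$. Then $\kappa$ is the largest closure point of $j_E(f)$ below $\sup u$, so $\kappa\in\mathcal H$. By (5.1) and genericity over $\mathcal X$, it follows that $\mathcal X\cap\nu\subseteq\mathcal H$.

By Lemma 4.1(2), $\sigma(\kappa)=\alpha_k$ for a top step $k$. For $\zeta\in\mathcal X\cap[\kappa,\nu)$, elementarity gives $\alpha_k\le\sigma(\zeta)<\nu_{F_k}$. Lemma 4.2 then gives $\sigma(\zeta)=i_{0k}(\zeta)$. Since $\mathcal X$ is elementary, we conclude that $i_{0k}[\nu]\subseteq\nu_{F_k}$. By continuity, $i_{0k}(\nu)\le\nu_{F_k}$. As $E$ is $\lhd$-largest, (B2) implies $F_k=i_{0k}(E)$.

Each $t_n$ has the form $j_E(f)(\zeta)$ with $\zeta\in\mathcal X\cap[\kappa,\nu)$. So $t_n\in\mathcal H$ and $\sigma(t_n)=\sigma_k(t_n)$. The hull $\mathcal H$ is closed under $\omega$-sequences, so
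$$d^*=\sigma(u)=\bigcup_n\sigma_k(t_n).$$
This contradicts (6.1). ∎

## 7. The ultrapowers of the extension

**Proposition 7.1.** *Let $j:V\to M$ be an ultrapower embedding. Then $i=j\restriction K$ is the map of a finite iteration. Every finite iteration $I$ with this map has the following properties.*

1. *No $\alpha_m$ is active in $N_m$. Consequently, $j$ fixes every active cardinal.*
2. *$I$ is closed.*
3. *For every $E$-step $k$, the ordinal $\beta_k=\sup\sigma_k[b]$ is the critical point of a low step, and $d_k=\bigcup\{\sigma_k(t):(p,t)\in G\}$ belongs to $M$.*
4. *$j(G)$ is generated by the conditions*
$$q^I=\bigl(i(p)\cup\{(\beta_k,\sigma_k(t)):k\text{ an $E$-step}\},\ i(t)\bigr),\qquad q=(p,t)\in G .$$

*Proof.* Put $N=j(K)$ and $H=j(G)$, so that $M=N[H]$. The model $M$ is $\omega$-closed and the forcing adds no $\omega$-sequences, so $N$ is $\omega$-closed in $V$.

Suppose the iteration given by (B3) were infinite. Then $\langle\alpha_m:m<\omega\rangle$ would belong to $N$. It would also belong to $N_\omega$, which has the same subsets of $\sup_m\alpha_m$. So it would equal $i_{m\omega}(x)$ for some $m$ and $x$. This puts $\alpha_m=\mathrm{crit}(i_{m\omega})$ in the range of $i_{m\omega}$, which is impossible. So the iteration is finite, and hence belongs to $K$.

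*Generating $H$.* We define $N_m$-generic filters $G_m$ with $i_{mn}[G_m]\subseteq H$, starting from $G_0=G$.

Given $G_m$, the map $i_{mn}$ lifts to $N_m[G_m]$. If $\alpha_m$ were active in $N_m$, the image of the generic club in $\alpha_m$ would contain $\alpha_m$. This is impossible, since $\alpha_m$ is inaccessible in $N$. So $\alpha_m$ is not active.

The part $g_m$ of $H$ on coordinates $\le\alpha_m$ is generic over $N$, and hence over $N_{m+1}$. It contains $G_m\restriction\alpha_m$. By Lemma 5.4, $i_{m,m+1}[G_m]\cup g_m$ generates a generic filter $G_{m+1}$, and $i_{m+1,n}[G_{m+1}]\subseteq H$. At the end, $G_n=H$. This also proves (1), because each step fixes all inaccessibles other than its critical point.

If step $m$ is not low, then $g_m=G_m\restriction\alpha_m$. If it is low, then $g_m$ is generated by $G_m\restriction\alpha_m$ and conditions of the form $\langle\alpha_m,u\rangle$. Therefore $H$ is generated by $i[G]$ together with the conditions $\langle\alpha_m,u\rangle\in H$ for low $m$.

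*Identifying the low steps.* Let $m$ be low, and let $d$ be the club that $H$ adds at $\alpha_m$. Hypotheses (1) and (2) of Lemma 6.1 follow from the definition of the forcing. To check hypothesis (3), consider three cases.

- A coordinate $\beta<\alpha_m$ gives a union bounded in $\alpha_m$.
- For $\beta>\alpha_m$, the generic club at $\beta$ omits $\alpha_m$, so it has bounded intersection with $\alpha_m$.
- The coordinate $\alpha_m$ lies in no $\mathrm{dom}\,i(p)$, because $\mathrm{dom}\,i_{0m}(p)$ is nonstationary in $\alpha_m$.

So $d=d_k$ and $\alpha_m=\beta_k$ for some $E$-step $k$. By (4.1), $m$ is the first top step after $k$. Call the $E$-steps that arise in this way *paired*.

For now, define $q^I$ using only the paired steps. Since $j_E(p)$ approves $t$, applying $\sigma_k$ shows that $i(p)$ approves $\sigma_k(t)$. Hence $q\mapsto q^I$ preserves order, and each generator of $H$ found above lies above some $q^I$ with $q\in G$. As $H$ is an ultrafilter, these conditions generate $H$.

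*Every step that is not paired uses a simple extender.* Put
$$B_l=\{i_{0k}(\zeta):k<l\text{ is paired},\ \zeta<\nu\}.$$
We show by downward induction on $l\le n$ that $N_l$ is the hull of $i_{0l}[K]\cup B_l\cup\{x_l\}$ for some $x_l\in N_l$.

For $l=n$, fix an ordinal seed $a$ for $j$. Every $y\in N$ is $j(f)(a)$ for some $f\in V$, and some $q^I$ forces $i(\dot f)(a)=\check y$. Write $q=(p,t)$ and $t=j_E(g)(\zeta)$ with $\zeta<\nu$. Then $\sigma_k(t)=i(g)(i_{0k}(\zeta))$. So we can let $x_n$ list $a$ and the ordinals $\beta_k$ for paired $k$.

For the induction step, let $y\in N_l$. Write $i_{l,l+1}(y)=i_{0,l+1}(f)(x_{l+1},z)$, where $z$ is a tuple from $B_{l+1}$. This equation defines $y$ in $N_l$ from $F_l$, $i_{0l}(f)$, $x_{l+1}$ and $z$. Since $B_{l+1}\subseteq B_l\cup i_{0l}[K]$, we can take $x_l=(F_l,x_{l+1})$.

If step $m$ is not paired, then $B_{m+1}=B_m\subseteq\alpha_m$. So $x_{m+1}$ is a seed for $i_{m,m+1}$, and $F_m$ is simple in $N_m$.

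Since $E$ is not simple, every $E$-step is paired. This gives (3) and (4). Every extender used is either simple or an image of $E$, which gives (2). ∎

## 8. Proof of Theorem 2

**Lemma 8.1.** *For $e<2$, let $j_e:V\to M_e$ be an ultrapower embedding whose restriction $i^e:K\to N^e$ is given by an iteration $I^e$. Suppose $I^0$ and $I^1$ have the same number of $E$-steps, and let $\ell_0,\ell_1$ be as in Lemma 4.3. Let $U_e$ be the ultrafilter on $\delta$ derived from $j_e$ using $a_e<j_e(\delta)$.*

1. *If $\ell_0(a_0)=\ell_1(a_1)$, then $U_0=U_1$.*
2. *If $\ell_0(a_0)<\ell_1(a_1)$, then $M_1$ has a countably complete filter $Z$ on $a_1$ such that $X\in U_0\iff j_1(X)\cap a_1\in Z$ for all $X\subseteq\delta$.*

*Proof.* Put $i^*=\ell_ei^e$ and $\tau_k=\ell_e\sigma^e_k$; neither depends on $e$. Put $H_e=j_e(G)$. Let $\beta^e_k$ and $d^e_k$ be given by Proposition 7.1 for the $k$th $E$-step of $I^e$. For $q=(p,t)\in G$, define
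$$q^*=\bigl(i^*(p)\cup\{(\ell_e(\beta^e_k),\tau_k(t)):e<2,\ 1\le k\le r\},\ i^*(t)\bigr).$$

We check that $q^*\in i^*(\mathbb Q)$. Each $\ell_e(\beta^e_k)$ is active in $N^*$ and lies outside $\mathrm{dom}\,i^*(p)$, and $\tau_k(t)$ is a stem for it. Coordinates with different $k$ are distinct, because
$$\tau_k(\kappa)<\ell_e(\beta^e_k)<\tau_{k+1}(\kappa),$$
where the last term is omitted for $k=r$. Coordinates with the same $k$ receive the same stem, so it does not matter whether they coincide.

Since $i^*(p)$ approves every $\tau_k(t)$, the map $q\mapsto q^*$ preserves order. As $G$ is countably directed, the conditions $q^*$ generate a proper, countably directed filter $\Gamma$ on the Boolean completion of $i^*(\mathbb Q)$ in $N^*$. Also $q^*\le\ell_e(q^{I^e})$, so
$$\ell_0[H_0]\cup\ell_1[H_1]\subseteq\Gamma .$$

Next we show that $\Gamma\in M_1$. It is generated by $\ell_1[H_1]$ together with the conditions $\langle\ell_e(\beta^e_k),\ell_1(u)\rangle$, where $u$ ranges over the stems that are initial segments of $d^1_k$. Indeed, each of these conditions lies above some $q^*$, and each $q^*$ is the meet of $i^*(q)$ and finitely many of them. This generating set is in $M_1$, because $H_1,d^1_k\in M_1$ and $\ell_1$ is definable over $N^1$.

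Let $\dot X\in K$ name $X\subseteq\delta$. The filter $H_e$ decides the statement $a_e\in i^e(\dot X)$, and $\Gamma$ is proper. Hence
$$X\in U_e\iff \|\ell_e(a_e)\in i^*(\dot X)\|\in\Gamma ,\tag{8.1}$$
where Boolean values are computed in $N^*$. This proves (1).

For (2), work in $M_1$. Given $Y\subseteq a_1$, choose a name $\dot Y\in N^1$ for it, and put
$$Y\in Z\iff\|\ell_0(a_0)\in\ell_1(\dot Y)\|\in\Gamma .$$
Since $\ell_1[H_1]\subseteq\Gamma$, this does not depend on the name, and $Z$ is closed upwards. We have $\varnothing\notin Z$, and $a_1\in Z$ because $\ell_0(a_0)<\ell_1(a_1)$. A countable sequence of sets in $M_1$ has a sequence of names in $N^1$, so the countable directedness of $\Gamma$ makes $Z$ countably complete. Finally, use the name $i^1(\dot X)\cap a_1$ for $j_1(X)\cap a_1$ and apply (8.1). ∎

**The relation $<_\sigma$ is linear in $V$.** Let $U_0\ne U_1$ be countably complete ultrafilters on $\delta$.

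Following an ultrapower embedding by the image of $J_0$ appends the image of $\langle E,j_E(\mu_0)\rangle$ to its iteration. This adds exactly one $E$-step. So there are internal ultrapower embeddings $\pi_e$ of $M_{U_e}$ such that the embeddings $j_e=\pi_ej_{U_e}$ have iterations with the same number of $E$-steps. Put $a_e=\pi_e(a_{U_e})$. Then $U_e$ is derived from $j_e$ using $a_e$.

By Lemma 8.1(1) and symmetry, we may assume $\ell_0(a_0)<\ell_1(a_1)$. Take $Z$ from Lemma 8.1(2). Since $\pi_1$ is internal,
$$\{Y\in P(a_{U_1})\cap M_{U_1}:\pi_1(Y)\in Z\}$$
is a countably complete filter in $M_{U_1}$. It witnesses $U_0<_\sigma U_1$.

**UA fails in $V$.** Consider the embeddings $J_0,J_1$ of Lemma 5.5, and put $\mu'_e=j_E(\mu_e)$. For their iterations, the proof of Lemma 4.3 gives the following maps:

- $\ell_1$ is the ultrapower of $N^1$ by $\mu_0'$;
- $\ell_0$ is the ultrapower of $N^0$ by the image of $\mu_1'$.

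So $\mathrm{crit}(\ell_0)=J_0(\kappa)=\ell_1(b)$, and $\ell_0(b+1)=b+1<\ell_1(b)$.

Choose seeds $z_e<J_e(\kappa)$. Using ordinal arithmetic, put
$$a_0=J_0(\kappa)\cdot(b+1)+z_0,\qquad a_1=J_1(\kappa)\cdot b+z_1 .$$
Each $a_e$ is again a seed for $J_e$. Let $U_e$ be the derived ultrafilter on $\kappa\cdot\kappa$, so that $j_{U_e}=J_e$ and $a_{U_e}=a_e$. We have $\ell_0(a_0)<\ell_1(a_1)$, so $U_0<_LU_1$ by Lemma 8.1.

Suppose $(\pi_0,\pi_1)$ were a comparison of $(J_0,J_1)$. The ordinal $b$ is active in $N^1$. Proposition 7.1(1), transferred by $J_1$, therefore gives $\pi_1(b)=b$. With $\lambda=\pi_0J_0(\kappa)=\pi_1J_1(\kappa)$, we get
$$\pi_1(a_1)<\lambda\cdot(b+1)\le\pi_0(a_0).$$
Then $\{Y\in P(a_0)\cap M_{U_0}:\pi_1(a_1)\in\pi_0(Y)\}$ belongs to $M_{U_0}$ and witnesses $U_1<_LU_0$. This is impossible, since $<_L$ is a strict partial order. So $J_0$ and $J_1$ have no comparison, and Theorem 2 is proved. ∎

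**Proof of Corollary 3.** By Theorem 2, the consistency of LT gives that of the second statement. The second statement implies the third. By Theorem 1, the third implies LT. ∎
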